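\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem*{conv1}{1}
\newtheorem*{conv2}{2}
\newtheorem*{conv3}{3}
\numberwithin{equation}{thm}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\Sing{\operatorname{Sing}}
\def\NF{\operatorname{NF}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\add{\operatorname{\mathsf{add}}}
\def\ext{\operatorname{\mathsf{ext}}}
\def\CM{\mathsf{CM}}
\def\Db{\mathsf{D^b}}
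\def\Dsg{\mathsf{D^{sg}}}
\def\zero{\mathbf{0}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\C{\mathcal C}
\begin{document}
\title[Finitely many extension-closed subcategories]{When are there only finitely many extension-closed subcategories?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C60, 13C14, 13D09, 14H20}
\thanks{{\em Key words and phrases.} extension-closed subcategory, plane curve singularity, maximal Cohen--Macaulay module, singularity category}
\begin{abstract}
Let $R$ be a complete local ring of positive dimension containing a field.
We prove that the category of finitely generated $R$-modules has only finitely many extension-closed subcategories if and only if $R$ is a plane curve singularity.
For every plane curve singularity, reduced or not, we classify the extension-closed subcategories of the module category, of the category of maximal Cohen--Macaulay modules and of the singularity category, in terms of ordered partitions of the branches.
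\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian local ring.
Write $\mod R$ for the category of finitely generated $R$-modules, $\CM(R)$ for its subcategory of maximal Cohen--Macaulay modules, and $\Dsg(R)$ for the singularity category.
A subcategory of one of these is {\em extension-closed} if it is closed under extensions and direct summands.

Takahashi \cite{T2} asked when $\mod R$ has an extension-closed subcategory other than $\zero$, $\add R$ and $\mod R$.
There is none over an Artinian hypersurface.
He conjectured that this is the only such case, and verified this for complete intersections and for stretched Artinian Gorenstein rings.
In positive dimension the modules of finite length always give a nontrivial example, so the problem is to say how many extension-closed subcategories there are, and what they are.

Over a hypersurface, the thick subcategories of $\Dsg(R)$ are classified in \cite{T1}.
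Much less is known when closure under the shift is dropped.
Iima and Takahashi \cite{IT} treat the hypersurfaces of finite or countable Cohen--Macaulay representation type over an uncountable algebraically closed field of characteristic zero.
Working case by case with the lists of indecomposable modules, they classify the extension-closed subcategories of objects of $\Dsg(R)$ that vanish on the punctured spectrum, and in dimension at most two they do the same for $\CM(R)$.

In this paper we give a complete classification for every plane curve singularity $R=k[[x,y]]/(f)$, where $k$ is any field and $f$ is any nonzero nonunit.
It covers all finitely generated modules.
Most of these rings have wild Cohen--Macaulay representation type \cite{DG}, and yet the answer is always a finite list.

A {\em datum} $\sigma$ is an ordered factorization $f=h_1\cdots h_m$ into pairwise coprime nonunits, taken up to units, together with a closed subset $W_j$ of the singular locus of $R/(h_j)$ for each $j$.
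Put $g_j=h_1\cdots h_j$ and $g_0=1$.
Let $\C(\sigma)$ consist of the modules $M$ such that each $g_{j-1}M/g_jM$ is a maximal Cohen--Macaulay $R/(h_j)$-module which is locally free outside $W_j$.
For $0\le s\le m$, let $\X(\sigma,s)$ consist of the modules $M$ such that the second syzygy of $M$ is in $\C(\sigma)$ and $M/g_sM$ is maximal Cohen--Macaulay.
Our main result is the following.

\begin{thm*}
Let $R=k[[x,y]]/(f)$ be a plane curve singularity.
\begin{enumerate}[\rm(1)]
\item
The assignment $\sigma\mapsto\C(\sigma)$ is a bijection from the data to the extension-closed subcategories of $\CM(R)$ containing $R$, and hence to the extension-closed subcategories of $\Dsg(R)$.
\item
The assignment $(\sigma,s)\mapsto\X(\sigma,s)$ is a bijection onto the extension-closed subcategories of $\mod R$ containing $R$.
\item
The extension-closed subcategories of $\mod R$ are exactly the subcategories $\{M\in\X(\sigma,s)\mid\Supp M\subseteq V\}$, where $V\subseteq\Spec R$ is closed.
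\end{enumerate}
\end{thm*}

This finiteness turns out to characterize plane curves.
We also obtain the one-dimensional analogue of the equivalence conjectured in \cite{T2}.

\begin{cor*}
Let $R$ be a complete local ring of positive dimension containing a field.
\begin{enumerate}[\rm(1)]
\item
If $R$ is a one-dimensional hypersurface, then $\mod R$ has only finitely many extension-closed subcategories.
Otherwise it has at least $2^{\aleph_0}$ of them.
\item
Suppose that $R$ is Cohen--Macaulay of dimension one.
Then $\CM(R)$ has no extension-closed subcategories other than $\zero$, $\add R$ and $\CM(R)$ if and only if $R$ is a hypersurface and a domain.
\end{enumerate}
\end{cor*}

Several of our tools have precedents.
Lemma \ref{test} is a special case of the Nullstellensatz of Bondarko and Sosnilo \cite{BS}.
The chains of cyclic modules $R/(g_j)$ come from the cluster tilting theory of Burban, Iyama, Keller and Reiten \cite{BIKR}.
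Lemma \ref{dec} is a module-theoretic form of the Calabi--Yau reduction computed by Iyama and Wemyss \cite{IW}.
The test modules in Section \ref{non} are modeled on the Artinian hypersurface quotients of Briggs, Grifo and Pollitz \cite{BGP}.

\section*{Convention}

\begin{conv1}
Rings are commutative and Noetherian, and subcategories are nonempty, strict and full.
Modules are finitely generated, except for the values of test functors and the modules $D/ID$ in Section \ref{non}.
The maximal ideal and residue field of a local ring $R$ are $\m$ and $k$.
We abbreviate maximal Cohen--Macaulay to CM, and count the zero module as CM.
For a module $M$, we write $\Omega^iM$ for its $i$th syzygy, $\NF(M)$ for its nonfree locus, and $\ext M$ for the smallest extension-closed subcategory containing it.
For a closed subset $W$ of $\Sing R$, we put $\CM_W(R)=\{M\in\CM(R)\mid\NF(M)\subseteq W\}$.
\end{conv1}

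\begin{conv2}
In Sections 1--3, $A$ is a complete discrete valuation ring with uniformizer $x$, and $Q=A[[y]]$ has maximal ideal $\n$.
We fix a distinguished polynomial $f\in A[y]$ of degree $n\ge1$ and put $R=Q/(f)$.
By the Cohen structure theorem, a change of coordinates and Weierstrass preparation, every complete one-dimensional hypersurface containing a field has this form.

We write $R/a$ for $R/aR$.
A {\em divisor} is a monic divisor of $f$ in $A[y]$.
A divisor $g$ is {\em unitary} if it is coprime to $f/g$; in that case $Q/(g,f/g)$ has finite length.
If $g\ne1$ is a divisor, then $R/g$ is again a ring of the above form.
A module is CM if and only if $x$ acts injectively on it.
The set $\Spec R$ is finite, and $R[1/x]$ is the product of the localizations of $R$ at its minimal primes.
We say that a module $U$ is {\em divisible} if $xU=U$.
\end{conv2}

\begin{conv3}
The following facts are used freely.
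\begin{enumerate}[(a)]
\item
Over $R/x\cong k[y]/(y^n)$, the only extension-closed subcategories are $\zero$, the free modules and all modules \cite[Proposition 1.3]{T2}.
\item
A module $M$ is CM if and only if $\Ext^1_R(M,R)=0$.
Every module $M$ has a {\em CM approximation}, that is, an exact sequence $0\to R^r\to X\to M\to0$ with $X$ CM \cite{AB}.
\item
The stable category of $\CM(R)$ is triangle equivalent to $\Dsg(R)$ \cite{B}, and $\Omega^2X$ agrees with $X$ up to free summands for every CM module $X$ \cite{E}.
In particular, in (b) the modules $X$ and $\Omega^2M$ agree up to free summands.
\end{enumerate}
\end{conv3}

\section{Some observations}

We first introduce the functors by which membership in an extension closure will be decided.

\begin{dfn}
A {\em test functor} on $R$ is a covariant additive functor $H$ from $\Db(\mod R)$ to abelian groups which sends exact triangles to exact sequences.
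We put $H^i(Z)=H(Z[i])$; this is an $R$-module by functoriality.
We call $H$ {\em stable} if $H^i(R)=0$ for all $i$.
\end{dfn}

The modules $M$ with $H^0(M)=0$ form an extension-closed subcategory.
If $R'$ is a module-finite $R$-algebra, then $H$ gives a test functor on $R'$ by restriction of scalars.

\begin{lem}\label{test}
Let $G$ and $Y$ be $R$-modules.
\begin{enumerate}[\rm(1)]
\item
If $Y\notin\ext G$, then there is a test functor $H$ with $H^0(G)=0$ and $H^0(Y)\ne0$.
\item
If $G$ and $Y$ are CM and $Y\notin\ext(G\oplus R)$, then there is a stable test functor with the same properties.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal T$ be $\Db(\mod R)$ for (1) and $\Dsg(R)$ for (2).
Its Hom-sets are finitely generated over $R$.
Starting with $Y_0=Y$, choose exact triangles
$$
Y_{i+1}\to Y_i\to G^{r_i}\to Y_{i+1}[1]
$$
in which the components of the middle map generate $\Hom_{\mathcal T}(Y_i,G)$.
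Then $H(Z)=\varinjlim\Hom_{\mathcal T}(Y_i,Z)$ is a test functor with $H(G)=0$, and it is stable in case (2).

Suppose that $H(Y)=0$.
Then $Y_i\to Y$ is zero for some $i$, so $Y$ is a direct summand of its cone.
By the octahedral axiom, this cone is an iterated extension of the objects $G^{r_j}$ in $\mathcal T$.
We have $\Hom_{\mathcal T}(M,N[1])=\Ext_R^1(M,N)$ for all modules in case (1), and for all CM modules in case (2).
So the cone is isomorphic to a module in $\ext G$.
This gives $Y\in\ext G$ in case (1) and $Y\in\ext(G\oplus R)$ in case (2), contrary to the assumption.
\end{proof}

Next we consider multiplying a presentation matrix by a divisor.

\begin{dfn}\label{twist}
Let $gh$ be a divisor and $N$ an $R/h$-module.
Write $N=F/K$, where $F$ is a free $Q$-module and $K\subseteq\n F$.
We define the $R/gh$-module $\tau_gN=F/gK$.
\end{dfn}

The operation $\tau_g$ commutes with direct sums.
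We have $\tau_g\tau_{g'}N=\tau_{gg'}N$, and $\tau_g(R/h)=R/gh$ for $h\ne1$.
Moreover $g\,\tau_gN\cong N$, and $\tau_gN/g\,\tau_gN$ is free over $R/g$.
Hence $\tau_gN$ is CM whenever $N$ is.

Dropping the condition $K\subseteq\n F$ only adds copies of $R/g$ to $\tau_gN$.
By the horseshoe lemma, an exact sequence $0\to N'\to N\to N''\to0$ of $R/h$-modules therefore yields an exact sequence
\begin{equation}\label{horse}
0\to\tau_gN'\to\tau_gN\oplus(R/g)^r\to\tau_gN''\to0.
\end{equation}
Thus, if $\X$ is extension-closed and contains $R/g$, then $\{N\in\mod R/h\mid\tau_gN\in\X\}$ is extension-closed.
Finally, whenever $ghh'$ is a divisor, there is an exact sequence
\begin{equation}\label{exch}
0\to R/gh\xrightarrow{\binom{1}{h'}}R/g\oplus R/ghh'\to R/gh'\to0.
\end{equation}

\begin{lem}\label{dec}
Let $M$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item
If $g$ is a divisor and $M/gM$ is CM, then $M\cong M'\oplus\tau_g(gM)$ for some CM $R/g$-module $M'$.
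\item
Let $1=g_0\mid g_1\mid\cdots\mid g_m=f$ be distinct divisors, and put $h_j=g_j/g_{j-1}$.
If $M/g_jM$ is CM for all $j$, then
$$
M\cong\textstyle\bigoplus_{j=1}^m\tau_{g_{j-1}}N_j\quad\text{with }N_j\in\CM(R/h_j).
$$
For any such direct sum, $g_{j-1}M/g_jM$ is the direct sum of $N_j$ and a free $R/h_j$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $g\ne1$.
Write $M=F/K$ with $K\subseteq\n F$.
Decompose $M/gM$ as the direct sum of a free $R/g$-module and a module $M_0$ having no nonzero $R/g$-free summand.
Since $F$ is also a minimal cover of $M/gM$, we can write
$$
F=F'\oplus F'',\qquad K+gF=K'\oplus gF'',\qquad M_0=F'/K'.
$$
The $Q$-module $K'$ is free because $M_0$ is CM.

We claim that $gF'\subseteq\n K'$.
Otherwise there is a homomorphism $\lambda:K'\to Q$ such that the map $F'\to Q$, $v\mapsto\lambda(gv)$, is surjective.
This map induces a surjection $M_0\to R/g$, which is impossible.

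By the claim and Nakayama's lemma, $K$ projects onto $K'$.
Choose a section $v\mapsto(v,g\beta(v))$, where $\beta:K'\to F''$.
The map $g\beta$ extends to $\alpha:F'\to F''$, given by $\alpha(v)=\beta(gv)$.
Replacing $F'$ with the graph of $\alpha$, we may assume $K'\subseteq K$.
Then $K=K'\oplus gK''$ for some $K''\subseteq F''$, so that $M\cong M_0\oplus F''/gK''$ and $gM\cong F''/K''$.
The module $F''/gK''$ is the direct sum of $\tau_g(gM)$ and a free $R/g$-module.

(2) Apply (1) to $g_1$.
Each $g_1M/g_jM$ is a submodule of $M/g_jM$ and hence is CM.
So induction on $m$ applies to the $R/(f/g_1)$-module $g_1M$, and gives the decomposition.
The last assertion follows from the properties listed after Definition \ref{twist}.
\end{proof}

For a unitary divisor, the hypothesis of Lemma \ref{dec} has good homological behavior.

\begin{lem}\label{uni}
Let $g$ be a unitary divisor and $M$ an $R$-module.
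\begin{enumerate}[\rm(1)]
\item
The module $\Ext_R^1(R/g,M)$ has finite length, and it is zero if $M/gM$ is CM.
\item
If $0\to L\to M\to N\to0$ is exact and $L/gL$ is CM, then the sequence remains exact modulo $g$.
\item
If $\Ext_R^1(M,R/g)=0$, then $M/gM$ is CM.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=f/g$.
The periodic free resolution of $R/g$ gives
$$
\Ext_R^1(R/g,M)=(0:_Mh)/gM,\qquad\Tor_1^R(N,R/g)=(0:_Ng)/hN.
$$
Both modules are killed by $g$ and $h$, so they have finite length.
A homomorphism from a module of finite length to a CM module is zero, which proves (1) and (2).
For (3), we may assume $g\ne1$.
The module $\Ext^1_{R/g}(M/gM,R/g)$ embeds in $\Ext^1_R(M,R/g)$, so it vanishes.
\end{proof}

\section{The extension closure of a single module}

In this section we find simple modules inside $\ext M$ for an arbitrary module $M$.
They are read off from the behavior of $M$ at the minimal primes.

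\begin{dfn}
Let $M$ be an $R$-module.
Then $M[1/x]$ is a module over the principal ideal domain $A[1/x][y]$, and it is killed by $f$.
Its invariant factors $d_r\mid\cdots\mid d_1$ are divisors different from $1$.
We call them the {\em invariant factors} of $M$, and put $S(M)=\bigoplus_iR/d_i$.
Thus $S(M)[1/x]\cong M[1/x]$.
\end{dfn}

When $f$ splits, every module has a resolution of length one by direct sums of cyclic modules.

\begin{prop}\label{res}
Suppose that $f$ is a product of linear factors in $A[y]$, and let $M$ be an $R$-module.
There exist divisors $g_1\mid\cdots\mid g_n$ with $\deg g_j=j$ and an exact sequence
$$
0\to P\xrightarrow{\binom{c}{c'}}P\oplus S(M)\to M\to0
$$
such that $P$ and $S(M)$ are direct sums of modules $R/g_j$, and some power of $c$ lies in $x\End_R(P)$.
\end{prop}

\begin{proof}
Choose the chain $g_1\mid\cdots\mid g_n$ so that it contains all invariant factors of $M$, and put $T=\bigoplus_jR/g_j$.
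Take a map $P''\to M$ with $P''\in\add T$ such that $\Hom(T,P'')\to\Hom(T,M)$ is surjective.
This map is surjective because $R$ is a summand of $T$.
Let $P$ be its kernel.
By the snake lemma, for each $j$ the sequence
\begin{equation}\label{ann}
0\to(0:_Pg_j)\to(0:_{P''}g_j)\to(0:_Mg_j)\to0
\end{equation}
is exact, and $P/g_jP$ embeds in the CM module $P''/g_jP''$.
So Lemma \ref{dec}(2) applies to $P$.
Each $R/(g_j/g_{j-1})$ is a discrete valuation ring, over which CM modules are free.
Hence $P\in\add T$.

The $A$-module $(0:_{R/g_i}g_j)$ has rank $\min(i,j)$, and the matrix $(\min(i,j))_{i,j}$ is invertible.
Thus a module in $\add T$ is determined by the ranks of the annihilators of the $g_j$ in it.
Since $M[1/x]\cong S(M)[1/x]$, the sequences \eqref{ann} show that $P''\cong P\oplus S(M)$.

Split off from $P\to P''$ all components that are isomorphisms.
By the Krull--Schmidt theorem we still have $P''\cong P\oplus S(M)$, and now $c$ lies in the Jacobson radical of $\End_R(P)$.
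As $\End_R(P)/x\End_R(P)$ is Artinian, the last assertion follows.
\end{proof}

We shall reduce to the split case in the following way.
Let $A'$ be the integral closure of $A$ in a splitting field of $f$.
It is a complete discrete valuation ring, free of finite rank $e$ over $A$ \cite[Chapter II, \S2]{Se}.
Put $R'=R\otimes_AA'$ and $M'=M\otimes_AA'$.
Then $M'\cong M^e$ as an $R$-module, and $S(M')=S(M)\otimes_AA'$.
A test functor $H$ with $H^0(M)=0$ restricts to a test functor on $R'$ with $H^0(M')=0$, and stability is preserved.

\begin{prop}\label{key}
Let $M$ be an $R$-module and $H$ a test functor with $H^0(M)=0$.
\begin{enumerate}[\rm(1)]
\item
One has $H^0(S(M))=0$.
Consequently, $S(M)\in\ext M$.
\item
If $H$ is stable, $M$ is CM and not free, and $S(M)$ is free, then $H^0(k)=0$.
\item
If $f$ splits into linear factors, then there is a divisor $g$ such that $gM=0$ and $H^0(R/g)$ is divisible.
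\end{enumerate}
\end{prop}

\begin{proof}
The hypotheses of (1) and (2) pass to $R'$, and their conclusions descend to $R$.
So we may assume that $f$ splits.
Take the sequence of Proposition \ref{res}.
Since $H^0(M)=0$, the map $\binom{c}{c'}$ is surjective on $H^0$ and injective on $H^1$.

(1) As $\End_R(P)$ is module-finite, we have $c^t=\sum_{i<t}a_ic^i$ for some $t\ge1$ and $a_i\in R$.
Let $w\in H^0(S(M))$.
By surjectivity, choose $v_t\in H^0(P)$ with $c'v_t=w$.
Then choose $v_{t-1},\dots,v_0$ successively with $cv_i=v_{i+1}$ and $c'v_i=0$.
We get
$$
w=c'c^tv_0=\textstyle\sum_{i<t}a_ic'v_i=0.
$$
The second assertion follows from Lemma \ref{test}(1).

(2) Here $H^i(S(M))=0$ for all $i$, so $c$ is surjective on $H^0(P)$ and injective on $H^1(P)$.
Since a power of $c$ lies in $x\End_R(P)$, the same holds for $x$.
Hence $H^0(P/xP)=0$.
The module $P$ is not free, because $M$ has infinite projective dimension.
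So $P/xP$ is a nonfree $R/x$-module, and $H^0(k)=0$ by Convention 3(a).

(3) The map $c$ is surjective on $H^0(P)$, so $H^0(P)$ is divisible.
By (1), so is $H^0(P\oplus S(M))$.
Take for $g$ the largest $g_j$ such that $R/g_j$ is a summand of $P\oplus S(M)$, or $g=1$ if $M=0$.
\end{proof}

\begin{cor}\label{move}
Let $\X$ be an extension-closed subcategory of $\mod R$.
\begin{enumerate}[\rm(1)]
\item
Let $p$ be an irreducible divisor of multiplicity $a$ in $f$.
If $R/dp^i\in\X$ with $p\nmid d$ and $0<i<a$, then $R/dp^l\in\X$ for all $0\le l\le a$.
\item
Let $M\in\X$, and let $g$ be the unitary divisor such that $R/g$ and $M$ have the same support outside $\m$.
Then $R/g\in\X$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use \eqref{exch} repeatedly with $h=h'=p$.
For (2), we may assume $g\ne1$.
Proposition \ref{key}(1) gives $R/d_1\in\X$, where $d_1$ is the largest invariant factor of $M$.
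Now use (1) to raise the exponent of each irreducible factor of $d_1$ to its multiplicity in $f$.
\end{proof}

The next lemma will always be applied to a divisible $H^0(N)$, which it then forces to vanish.

\begin{lem}\label{gen}
Let $G$ and $N$ be $R$-modules such that
$$
\Supp N\setminus\{\m\}\subseteq\Supp G,\qquad\NF(N)\setminus\{\m\}\subseteq\NF(G).
$$
If $H$ is a test functor with $H^0(G)=0$, then a power of $x$ kills $H^0(N)$.
\end{lem}

\begin{proof}
Let $\p=pR$ be a minimal prime.
The module $N_\p$ is a direct sum of modules $R_\p/p^i$.
Each of these is the localization of a module in $\ext G$.
Indeed, if $G_\p$ is not free, this follows from Proposition \ref{key}(1) and Corollary \ref{move}(1).
If $G_\p$ is free, then so is $N_\p$, and $G_\p\ne0$ unless $N_\p=0$.

Hence $N[1/x]$ is a direct summand of $E[1/x]$ for some $E\in\ext G$.
Multiplication by a power of $x$ on $N$ then factors through $E$, and $H^0(E)=0$.
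\end{proof}

We now give two conditions under which an extension-closed subcategory is defined by a nonfree locus.

\begin{prop}\label{thick}
Let $\Y$ be a nonzero extension-closed subcategory of $\CM(R)$.
In each of the following cases, $\Y=\CM_W(R)$ for some closed subset $W$ of $\Sing R$.
\begin{enumerate}[\rm(1)]
\item
$\Y$ contains $R/h\oplus R/h'$, where $hh'=f$ and $h,h'\ne1$.
\item
$\Y$ does not contain $R/g$ for any unitary divisor $g\ne1,f$.
\end{enumerate}
\end{prop}

\begin{proof}
We first treat the case where $\Y$ contains a nonfree module $M$ such that $S(M)$ is free.
Then $R\in\Y$ by Proposition \ref{key}(1).
Let $W$ be the union of the nonfree loci of the modules in $\Y$.
Choose $G\in\Y$ having $M\oplus R$ as a summand and with $\NF(G)=W$.

Let $N\in\CM_W(R)$, and let $H$ be a stable test functor with $H^0(G)=0$.
Proposition \ref{key}(2) gives $H^0(k)=0$, and hence $H^0(N/xN)=0$.
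So $H^0(N)$ is divisible, and it vanishes by Lemma \ref{gen}.
Lemma \ref{test}(2) shows that $N\in\Y$.
Thus $\Y=\CM_W(R)$.

(1) The cokernel $M$ of $\left(\begin{smallmatrix}h&x\\0&h'\end{smallmatrix}\right):Q^2\to Q^2$ is an extension of $R/h'$ by $R/h$.
It needs two generators, and $S(M)=R$.
So the first case applies.

(2) Suppose that all invariant factors of all modules in $\Y$ equal $f$.
Then either $\Y=\add R=\CM_\emptyset(R)$, or the first case applies.

Otherwise $R/d\in\Y$ for some divisor $d\ne1,f$, which is not unitary by assumption.
Choose an irreducible $p$ dividing both $d$ and $f/d$, of multiplicity $a$ in $f$.
By Corollary \ref{move}(1), there is a unitary divisor $g$ prime to $p$ such that $R/gp^l\in\Y$ for $0\le l\le a$.
Both $g$ and $gp^a$ are unitary, so $g=1$ and $f=p^a$.
Now (1) applies to $h=p$ and $h'=p^{a-1}$.
\end{proof}

\section{Main results}

We restate the definitions from the Introduction and fix some notation.

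\begin{dfn}
A {\em datum} $\sigma$ of $R$ is an ordered factorization $f=h_1\cdots h_m$ into pairwise coprime divisors $h_j\ne1$, together with closed subsets $W_j\subseteq\Sing(R/h_j)$.
For $0\le j\le m$ we put
$$
g_j=h_1\cdots h_j,\qquad T_j=R/g_j,\qquad C_j=R/xg_j,
$$
so that $T_0=0$ and $T_m=C_m=R$.
We also put $T=T_1\oplus\cdots\oplus T_m$.
For $0\le s\le m$ we define
\begin{align*}
\C(\sigma)&=\{M\in\mod R\mid g_{j-1}M/g_jM\in\CM_{W_j}(R/h_j)\text{ for all }j\},\\
\X(\sigma,s)&=\{M\in\mod R\mid\Omega^2M\in\C(\sigma)\text{ and }M/g_sM\text{ is CM}\}.
\end{align*}
\end{dfn}

\begin{lem}\label{basic}
Let $\sigma$ be a datum.
\begin{enumerate}[\rm(1)]
\item
The modules in $\C(\sigma)$ are the direct sums $\bigoplus_j\tau_{g_{j-1}}N_j$ with $N_j\in\CM_{W_j}(R/h_j)$.
\item
For each $X\in\C(\sigma)$ there is an exact sequence $0\to X\to P\to X'\to0$ with $P\in\add T$ and $X'\in\C(\sigma)$.
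\item
The subcategories $\C(\sigma)$ and $\X(\sigma,s)$ are extension-closed and contain $R$.
Moreover $\X(\sigma,s)\cap\CM(R)=\C(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $M\in\C(\sigma)$, then each $M/g_jM$ is an iterated extension of CM modules, and so is CM.
Thus (1) follows from Lemma \ref{dec}(2).

For (2), embed each $N_j$ in a free $R/h_j$-module with CM cokernel.
The cokernel again lies in $\CM_{W_j}(R/h_j)$.
Now apply \eqref{horse}.

For (3), take a short exact sequence with end terms in $\C(\sigma)$.
By Lemma \ref{uni}(2) it stays exact modulo each $g_j$.
Hence it induces exact sequences of the subquotients $g_{j-1}(-)/g_j(-)$, and $\C(\sigma)$ is extension-closed.
The horseshoe lemma and Lemma \ref{uni}(2) then show that $\X(\sigma,s)$ is extension-closed.
It is clear that $R$ belongs to both, and the last equality follows from Convention 3(c).
\end{proof}

We can now classify the extension-closed subcategories of CM modules.

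\begin{thm}\label{cm}
The assignment $\sigma\mapsto\C(\sigma)$ is a bijection from the data of $R$ to the extension-closed subcategories of $\CM(R)$ containing $R$.
\end{thm}

\begin{proof}
Let $\X$ be an extension-closed subcategory of $\CM(R)$ containing $R$.

{\em Step 1: the choice of a datum.}
Consider the chains $1=g_0\mid\cdots\mid g_m=f$ of distinct unitary divisors with $R/g_j\in\X$ for all $j$.
Put $h_j=g_j/g_{j-1}$.
Each such chain gives nonzero extension-closed subcategories
$$
\Y_j=\{N\in\CM(R/h_j)\mid\tau_{g_{j-1}}N\in\X\}.
$$
Call the chain {\em admissible} if each $\Y_j$ has the form $\CM_{W_j}(R/h_j)$.
A chain that cannot be refined is admissible by Proposition \ref{thick}(2).
Choose an admissible chain with $m$ minimal, and let $\sigma$ be the resulting datum.
Lemma \ref{basic}(1) gives $\C(\sigma)\subseteq\X$.

For $0<j<m$ put $T_j^*=R/g_{j-1}h_{j+1}$.
We have $T_j^*\notin\X$.
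Indeed, otherwise the subcategory $\{N\in\CM(R/h_jh_{j+1})\mid\tau_{g_{j-1}}N\in\X\}$ contains $R/h_j\oplus R/h_{j+1}$.
By Proposition \ref{thick}(1), deleting $g_j$ would then leave an admissible chain.

{\em Step 2: reduction to a splitting problem.}
Let $M\in\X$.
We have $\Ext^1_R(T,T)=0$ by Lemma \ref{uni}(1).
So the extension
$$
0\to T^r\xrightarrow{u}X\to M\to0
$$
given by a system of generators of $\Ext^1_R(M,T)$ satisfies $\Ext^1_R(X,T)=0$.
By Lemmas \ref{uni}(3) and \ref{dec}(2), we have $X\cong\bigoplus_j\tau_{g_{j-1}}N_j$ with $N_j\in\CM(R/h_j)$.
As $X\in\X$, each $N_j$ lies in $\Y_j$.
Hence $X\in\C(\sigma)$.

Take $0\to X\to P\to X'\to0$ as in Lemma \ref{basic}(2).
The cokernel $E$ of the composite $T^r\to X\to P$ is an extension of $X'$ by $M$, so $E\in\X$.
It suffices to show that this composite splits.
For then $u$ splits, $M$ is a summand of $X$, and $M\in\C(\sigma)$.

Split off the components of $T^r\to P$ that are isomorphisms.
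We are left with an exact sequence
$$
0\to P'\xrightarrow{c}P''\to E\to0,\qquad P',P''\in\add T,
$$
in which no component $T_i\to T_i$ of $c$ is an isomorphism.
We must show that $P'=0$.

{\em Step 3: the splitting.}
Let $0<j<m$.
Since $T_j^*\notin\X$, Lemma \ref{test}(1) gives a test functor $H$ with $H^0(E\oplus T)=0$ and $H^0(T_j^*)\ne0$.
By \eqref{exch} we have an exact sequence
$$
0\to T_j\xrightarrow{\binom{1}{h_{j+1}}}T_{j-1}\oplus T_{j+1}\to T_j^*\to0.
$$
Its connecting map identifies $H^0(T_j^*)$ with the kernel $U$ of
$$
H^1(T_j)\to H^1(T_{j-1})\oplus H^1(T_{j+1}).
$$
By Lemma \ref{uni}(1), a power of $\m$ kills the class of this extension, and hence kills $U$.
So there is a nonzero $w\in U$ with $\m w=0$.

Every nonisomorphism $T_j\to T_i$ sends $w$ to zero.
Indeed, if $i<j$, it factors through the surjection $T_j\to T_{j-1}$.
If $i>j$, it factors through $h_{j+1}:T_j\to T_{j+1}$.
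If $i=j$, it is multiplication by an element of $\m$.
On the other hand, $H^1(c)$ is injective because $H^0(E)=0$.
Hence $T_j$ is not a summand of $P'$.

It follows that $P'$ is free.
As $E$ is CM, the map $c$ splits, and so $P'=0$.
This proves $\X=\C(\sigma)$.

{\em Step 4: uniqueness.}
Let $\sigma$ be any datum, and let $\Lambda$ be the set of unitary divisors $g$ with $R/g\in\C(\sigma)$.
For $g\in\Lambda$, the module $Q/(g,g_j)$ is CM.
This forces $g\mid g_j$ or $g_j\mid g$.
For if $g=da$ and $g_j=db$ with $a,b\ne1$ coprime, then $Q/(g,g_j)$ contains the nonzero module $Q/(a,b)$ of finite length.

Suppose that $g=g_{j-1}a\in\Lambda$ lies strictly between $g_{j-1}$ and $g_j$.
Then $R/a$ is a nonfree module in $\CM_{W_j}(R/h_j)$, so $W_j$ contains the closed point.
Hence $g_{j-1}(h_j/a)\in\Lambda$, and this divisor is not comparable with $g$.
Thus the $g_j$ are exactly the elements of $\Lambda$ that are comparable with all elements of $\Lambda$.

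Finally, $\CM_{W_j}(R/h_j)$ is recovered as the set of $N\in\CM(R/h_j)$ with $\tau_{g_{j-1}}N\in\C(\sigma)$.
It determines $W_j$, since each singular prime $\p$ of $R/h_j$ is a CM module whose nonfree locus is the closure of $\p$.
\end{proof}

\begin{cor}\label{cmall}
\begin{enumerate}[\rm(1)]
\item
The nonzero extension-closed subcategories of $\CM(R)$ correspond bijectively to the pairs consisting of a unitary divisor $g\ne1$ and a datum of $R/g$.
\item
The extension-closed subcategories of $\Dsg(R)$ correspond bijectively to the data of $R$.
\item
Let $A=k[[x]]$, where $k$ is algebraically closed of characteristic different from two.
Then the data of $R$ also classify the extension-closed subcategories of the singularity category of
$$
k[[x,y,u_1,v_1,\dots,u_r,v_r]]/(f+u_1v_1+\cdots+u_rv_r).
$$
\end{enumerate}
\end{cor}

\begin{proof}
(1) For a unitary divisor $g\ne1$, the category $\CM(R/g)$ consists of the CM $R$-modules supported in $\Supp R/g$.
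So it is extension-closed in $\CM(R)$.
By Corollary \ref{move}(2), an extension-closed subcategory of $\CM(R)$ whose support equals $\Supp R/g$ contains $R/g$.
Now apply Theorem \ref{cm} to $R/g$.

(2) Exact triangles in the stable category of $\CM(R)$ are, up to isomorphism, those coming from short exact sequences.
So this restates Theorem \ref{cm}.

(3) This follows from (2) and Kn\"orrer's triangle equivalence between the two singularity categories \cite{K}.
\end{proof}

To pass from CM modules to all modules, we use the exact sequences
$$
0\to R\xrightarrow{\binom{1}{x}}T_j\oplus R\to C_j\to0\qquad(0\le j\le m).
$$

\begin{thm}\label{withR}
The assignment $(\sigma,s)\mapsto\X(\sigma,s)$ is a bijection from the pairs of a datum $\sigma$ and an integer $0\le s\le m$ to the extension-closed subcategories of $\mod R$ containing $R$.
Moreover, $C_s\in\X(\sigma,s)$.
\end{thm}

\begin{proof}
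The above sequence shows that $C_s\cong T_s$ in $\Dsg(R)$, and we have $C_s/g_sC_s=T_s$.
Hence $C_s\in\X(\sigma,s)$.
If $s'>s$, then $C_s/g_{s'}C_s$ contains the module $Q/(x,g_{s'}/g_s)$, so it is not CM.
Together with Lemma \ref{basic}(3) and Theorem \ref{cm}, this proves injectivity.

Let $\X$ be an extension-closed subcategory of $\mod R$ containing $R$.
Write $\X\cap\CM(R)=\C(\sigma)$, and let $s$ be the least integer with $C_s\in\X$; it exists because $C_m=R$.
Let $M$ be an $R$-module with CM approximation
$$
0\to R^r\xrightarrow{u}X\to M\to0.
$$
We prove that $M\in\X$ if and only if $M\in\X(\sigma,s)$.

Suppose that $M\in\X$.
Then $X\in\C(\sigma)$, so $\Omega^2M\in\C(\sigma)$.
To prove that $M/g_sM$ is CM, we may assume $s\ge1$.
Embed $X$ in $P\in\add T$ as in Lemma \ref{basic}(2).
The composite $c:R^r\to P$ is injective, and its cokernel $E$ lies in $\X$.
Since $C_{s-1}\notin\X$, there is a test functor $H$ with $H^0(E\oplus T)=0$ and $H^0(C_{s-1})\ne0$.
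The sequence for $C_{s-1}$ gives a nonzero $w\in H^1(R)$ which is killed by $x$ and maps to zero in $H^1(T_{s-1})$.
Replacing $w$ by a multiple, we may assume $\m w=0$.
Then a map $R\to T_i$ kills $w$ if $i<s$, and also if its image lies in $\m T_i$.

Let $P_{\ge s}$ be the sum of those summands $T_i$ of $P$ with $i\ge s$.
An element $v\in R^r\setminus\m R^r$ defines a split monomorphism $R\to R^r$.
As $H^1(c)$ is injective, the map $cv$ does not kill $w$.
So the component of $c(v)$ in $P_{\ge s}$ is not in $\m P_{\ge s}$.
Thus
$$
(R/g_s)^r\to P_{\ge s}/g_sP_{\ge s}
$$
is a map of free $R/g_s$-modules which is injective modulo $\m$, and hence it splits.
It factors through $u\otimes R/g_s$, which therefore splits as well.
So $M/g_sM$ is a summand of the CM module $X/g_sX$.

Conversely, suppose that $M\in\X(\sigma,s)$.
Then $X\in\C(\sigma)\subseteq\X$.
Let $H$ be a test functor with $H^0(X\oplus C_s)=0$.
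By Lemma \ref{test}(1), it suffices to show that $H^0(M)=0$, that is, that $H^1(u)$ is injective.

Since $R[1/x]$ is self-injective, multiplication by a power of $x$ on $R^r$ factors through $u$.
By Lemma \ref{uni}(2), the sequence $0\to T_s^r\to X/g_sX\to M/g_sM\to0$ is exact, and it splits because $M/g_sM$ is CM over $R/g_s$.
So the surjection $R^r\to T_s^r$ also factors through $u$.
If $H^1(u)$ were not injective, its kernel would thus contain a nonzero element which is killed by $x$ and maps to zero in $H^1(T_s^r)$.
But $H^0(C_s)=0$ implies that $\binom1x:H^1(R)\to H^1(T_s)\oplus H^1(R)$ is injective, a contradiction.
\end{proof}

It remains to treat the subcategories that do not contain $R$.
We need two preparations.

\begin{lem}\label{plus}
Let $G$ be an $R$-module and $N\in\ext(G\oplus R)$.
\begin{enumerate}[\rm(1)]
\item
There is an exact sequence $0\to R^r\to E\to M\to0$ such that $M\in\ext G$ and $N$ is a direct summand of $E$.
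\item
Let $H$ be a test functor such that $H^0(G)=0$ and $H^0(R)$ is divisible.
If $\Supp N\subseteq\Supp G$, then $H^0(N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The class of the middle terms $E$ of such sequences contains $G$ and $R$.
It is closed under extensions, because the free submodule of the quotient term lifts to the extension.
An extension of direct summands of modules in this class is a direct summand of an extension of such modules.
So these direct summands form an extension-closed subcategory containing $G\oplus R$.

(2) In (1), the map $H^0(R^r)\to H^0(E)$ is surjective.
Hence $H^0(N)$ is divisible.
As $N\in\ext(G\oplus R)$, we have $\NF(N)\subseteq\NF(G)$.
Now apply Lemma \ref{gen}.
\end{proof}

\begin{prop}\label{div}
Let $M$ be an $R$-module which is not CM, and let $H$ be a test functor with $H^0(M)=0$.
Then $H^0(R)$ is divisible.
\end{prop}

\begin{proof}
We may pass to $R'$, since $x$ is a unit times a power of the uniformizer of $A'$ and $R'$ is free over $R$.
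So assume that $f$ splits.
By Proposition \ref{key}(3), there is a divisor $g\ne1$ such that $gM=0$ and $H^0(R/g)$ is divisible.

Apply Theorem \ref{withR} over $R/g$ to the extension closure of $M\oplus R/g$ in $\mod R/g$.
This closure has the form $\X(\sigma,s)$, and $s<m$ because $M$ is not CM.
Put $d=g_s$.
Then $d$ is a proper divisor of $g$, the module $M/dM$ is CM, and the closure contains
$$
C=Q/(g,xd)=\tau_d\big(Q/(x,g/d)\big).
$$
By Lemma \ref{dec}(1), we have $M\cong M'\oplus\tau_d(dM)$ with $M'$ CM.
Here $dM\ne0$, as $M$ is not CM.
So $M$ maps onto $R/d$, and therefore $\Supp C\subseteq\Supp M$.
Lemma \ref{plus}(2) over $R/g$ gives $H^0(C)=0$.
Since $S(C)=R/d$, Proposition \ref{key}(1) gives $H^0(R/d)=0$.

Put $B=Q/(x,f/d)\cong k[y]/(y^{n-\deg d})$.
The $B$-modules $N$ with $H^0(\tau_dN)=0$ form an extension-closed subcategory, and it contains the nonzero module $Q/(x,g/d)$.
By Convention 3(a) it contains $B$.
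Thus $H^0(R/xd)=H^0(\tau_dB)=0$.
The surjection $R\to R/x$ factors through $R/xd$, so it induces the zero map on $H^0$.
This means that $x$ is surjective on $H^0(R)$.
\end{proof}

The following theorem completes the classification.

\begin{thm}\label{main}
The extension-closed subcategories of $\mod R$ are exactly the subcategories
$$
\{N\in\X(\sigma,s)\mid\Supp N\subseteq V\},
$$
where $\sigma$ is a datum, $0\le s\le m$, and $V\subseteq\Spec R$ is closed.
In particular, there are only finitely many of them.
\end{thm}

\begin{proof}
These subcategories are extension-closed by Lemma \ref{basic}(3).
Conversely, let $\X$ be extension-closed, and let $V$ be the union of the supports of its modules.
By Theorem \ref{withR}, the smallest extension-closed subcategory containing $\X$ and $R$ is some $\X(\sigma,s)$.
Let $N\in\X(\sigma,s)$ with $\Supp N\subseteq V$.
We show that $N\in\X$.
Choose $G\in\X$ with $N\in\ext(G\oplus R)$ and $\Supp G=V$.

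If $\X\not\subseteq\CM(R)$, we may assume that $G$ is not CM.
By Proposition \ref{div} and Lemma \ref{plus}(2), every test functor with $H^0(G)=0$ satisfies $H^0(N)=0$.
Hence $N\in\ext G\subseteq\X$.

If $\X\subseteq\CM(R)$, then the sequence in Lemma \ref{plus}(1) splits.
By the Krull--Schmidt theorem, $N$ is the direct sum of a module in $\X$ and a free module.
If this free module is nonzero, then $V=\Spec R$, and $R\in\X$ by Corollary \ref{move}(2).
In either case $N\in\X$.
\end{proof}

\begin{ex}
(1) Let $R$ be a domain which is not regular.
Then $\mod R$ has exactly seven extension-closed subcategories.
They are $\zero$, $\add R$, $\CM(R)$, $\mod R$, the modules of finite projective dimension, the modules of finite length, and the intersection of the last two.

(2) Let $R$ be reduced with $b$ branches, all of them regular.
A datum is then an ordered partition of the set of branches in which each block with at least two elements carries one of two labels.
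So the number $a_b$ of extension-closed subcategories of $\Dsg(R)$ satisfies
$$
a_0=1,\qquad a_b=b\,a_{b-1}+2\sum_{i=2}^b\binom bi a_{b-i}.
$$
For $b=1,\dots,5$ this gives $1,4,20,138,1182$.
By Corollary \ref{cmall}(1), the category $\CM(R)$ has $\sum_i\binom bia_i$ extension-closed subcategories.
For $b=3$ we obtain $20$ and $36$, which are the numbers of vertices of the two largest Hasse diagrams in \cite[Theorem 1.1]{IT}.
\end{ex}

\section{Rings that are not hypersurfaces}\label{non}

We now drop Convention 2.
Until Theorem \ref{inf}, $R$ is a complete local ring of dimension one which contains a field and is not a hypersurface.
Write $R=Q/I$, where $Q=k[[z_1,\dots,z_e]]$ has maximal ideal $\n$ and $I\subseteq\n^2$.
The ideal $I$ is not principal.

\begin{lem}\label{dvr}
Let $Q\to D$ be a local homomorphism to a discrete valuation ring.
Let $M$ be an $R$-module, and $\phi$ a matrix over $Q$ lifting the first differential of a minimal free resolution of $M$.
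If $\Tor_1^R(M,D/ID)=0$, then $\phi$ is injective over $D$.
\end{lem}

\begin{proof}
The kernel of $\phi$ over $D$ is a direct summand of a free module.
If it is nonzero, it contains a vector with a unit entry.
This vector gives a cycle in the minimal resolution tensored with $D/ID$.
The cycle is not a boundary, because the second differential has entries in $\m$.
\end{proof}

\begin{prop}\label{family}
There exist an infinite set $\Pi$ and, for each $q\in\Pi$, an $R$-module $M_q$ of projective dimension at least two and a local homomorphism $Q\to D_q$ to a discrete valuation ring, such that
$$
\Tor_1^R(M_{q'},D_q/ID_q)=0\iff q'\ne q.
$$
\end{prop}

\begin{proof}
{\em The valuation rings.}
The algebra $\mathcal F=\bigoplus_iI^i/\n I^i$ has dimension at least two.
Otherwise the blow-up of $I$ would be finite and birational over the normal scheme $\Spec Q$, hence an isomorphism, and $I$ would be principal.
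So some two members $f_1,f_2$ of a minimal system of generators of $I$ are algebraically independent over $k$ in $\mathcal F$.

Put $B=Q[I/f_2]$ and $t=f_1/f_2\in B$.
The finitely generated $k$-algebra $B/\n B$ is the degree zero part of $\mathcal F[1/f_2]$, so the image of $t$ in it is transcendental over $k$.
Consider the monic irreducible separable polynomials $q$ over $k$; there are infinitely many.
By Chevalley's theorem, for all but finitely many $q$ there is a prime $\mathfrak M$ of $B$ containing $\n$ and $q(t)$.
The elements $q(t)$ are pairwise comaximal, and only finitely many primes of height one contain $f_2$.
So for all but finitely many $q$, no minimal prime of $q(t)B$ contains $f_2$.
Let $\Pi$ be the set of the $q$ with both properties.

For $q\in\Pi$, choose a minimal prime $\mathfrak q\subseteq\mathfrak M$ of $q(t)B$.
The local domain $(B/\mathfrak q)_{\mathfrak M}$ is not a field, as $f_2\in\mathfrak M\setminus\mathfrak q$.
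Let $D_q$ be a discrete valuation ring dominating it.
Then $Q\to D_q$ is local, $ID_q=f_2D_q\ne0$, and $q(t)=0$ in $D_q$.

{\em The modules.}
Let $k_q=k(\theta_q)$ be the field obtained by adjoining a root of $q$.
Put $Q_q=Q\otimes_kk_q$, $R_q=R\otimes_kk_q$ and $u_q=f_1-\theta_qf_2$.
Then $u_q$ lies in $\n^2Q_q$ but not in $\n IQ_q$.
Since $Q_q/(u_q)$ is a singular hypersurface, there are square matrices $\phi_q,\psi_q$ of positive size with entries in $\n Q_q$ such that $\phi_q\psi_q=\psi_q\phi_q=u_q$ \cite{E}.
Replacing them with $\phi_q\oplus\psi_q$ and $\psi_q\oplus\phi_q$, we may assume that $\det\phi_q$ is a power of $u_q$.
Let $M_q$ be the cokernel of $\phi_q$ over $R_q$.

This presentation is minimal.
Indeed, if $\phi_qv$ has entries in $IQ_q$, then $u_qv=\psi_q\phi_qv$ has entries in $\n IQ_q$, so $v$ has entries in $\n Q_q$.
Since $\det\phi_q=0$ in $R_q$, the projective dimension of $M_q$ over $R_q$ is at least two.
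The same holds over $R$, because $R\to R_q$ is flat and $\m R_q$ is the maximal ideal.

{\em The Tor modules.}
Let $q,q'\in\Pi$, and put $D'=D_q\otimes_kk_{q'}$.
By flat base change,
$$
\Tor_1^R(M_{q'},D_q/ID_q)\cong\Tor_1^{R_{q'}}(M_{q'},D'/f_2D').
$$

Suppose $q'\ne q$.
Then $q'(t)$ is a unit of $D_q$, so its factor $t-\theta_{q'}$ is a unit of $D'$.
Hence $u_{q'}=(t-\theta_{q'})f_2$ is a nonzerodivisor of $D'$ generating $f_2D'$.
It follows that the kernel of $\phi_{q'}$ over $D'/f_2D'$ equals the image of $\psi_{q'}$.
As the columns of $\psi_{q'}$ are syzygies of $\phi_{q'}$ over $R_{q'}$, the Tor module vanishes.

Suppose $q'=q$.
Since $q$ is separable, the map $\theta_q\mapsto t$ makes $D_q$ a direct factor of $D'$.
It sends $u_q$ to zero, so $\phi_q$ is not injective over $D_q$.
By Lemma \ref{dvr} over $R_q$, the Tor module does not vanish.
\end{proof}

Combining this with the classification, we obtain the characterizations stated in the Introduction.

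\begin{thm}\label{inf}
Let $R$ be a complete local ring of positive dimension containing a field.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$R$ is a one-dimensional hypersurface.
\item
$\mod R$ has only finitely many extension-closed subcategories.
\item
$\mod R$ has fewer than $2^{\aleph_0}$ extension-closed subcategories.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2), and (2) clearly implies (3).
Suppose that (1) fails.

If $\dim R\ge2$, then $R$ has infinitely many pairwise incomparable primes.
So $\Spec R$ has at least $2^{\aleph_0}$ specialization-closed subsets.
The modules supported in these subsets form distinct extension-closed subcategories.

If $\dim R=1$, use Proposition \ref{family} and put
$$
\X_q=\{M\in\mod R\mid\Tor_1^R(M,D_q/ID_q)=0\}.
$$
For each subset $\Sigma\subseteq\Pi$, the subcategory $\bigcap_{q\in\Sigma}\X_q$ is extension-closed, and it contains $M_{q'}$ exactly when $q'\notin\Sigma$.
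So (3) fails in both cases.
\end{proof}

\begin{cor}\label{branch}
Let $R$ be a complete Cohen--Macaulay local ring of dimension one containing a field.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$R$ is a hypersurface and a domain.
\item
The only extension-closed subcategories of $\CM(R)$ are $\zero$, $\add R$ and $\CM(R)$.
\end{enumerate}
\end{cor}

\begin{proof}
For a hypersurface, the equivalence can be read off from Corollary \ref{cmall}(1).
If $f$ is irreducible, the only data give $\add R$ and $\CM(R)$.
If $f$ has two coprime factors, there is a unitary divisor other than $1$ and $f$.
If $f$ is a proper power of an irreducible polynomial, then $\Sing R$ has three closed subsets.

It remains to show that (2) fails when $R$ is not a hypersurface.
If $R$ is not Gorenstein, let $\omega$ be its canonical module.
Then $\add\omega$ is extension-closed, nonzero, and does not contain $R$.

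Let $R$ be Gorenstein; then $e\ge3$.
Take distinct $q,q'\in\Pi$ and a CM approximation $0\to R^r\to X\to M_{q'}\to0$.
The extension-closed subcategory $\X_q\cap\CM(R)$ contains $X$, and $X$ is not free because $M_{q'}$ has projective dimension at least two.
On the other hand, the CM module $\m$ has $e$ minimal generators and $\binom e2+\dim_kI/\n I$ minimal relations \cite[Section 2.3]{BH}.
The latter number exceeds $e$, so Lemma \ref{dvr} shows that $\m\notin\X_q$.
\end{proof}

Our method uses dimension one in an essential way, and we close with a question about the next case.
For the simple surface singularities, see \cite{IT}.

\begin{ques}
Let $R$ be a complete normal Gorenstein local domain of dimension two containing a field.
Is it true that $\CM(R)$ has no extension-closed subcategories other than $\zero$, $\add R$ and $\CM(R)$ if and only if $R$ is a hypersurface?
\end{ques}

\end{document}
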